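\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{convention}[theorem]{Convention}

\newcommand{\R}{\mathbb{R}}
\newcommand{\up}{{\uparrow}\,}
\newcommand{\dn}{{\downarrow}\,}
\newcommand{\Do}{\Delta^{\circ}}

\title{Manifolds with lattice structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the local structure of a topological lattice whose underlying space is an $n$--manifold, assuming nothing about its operations but continuity. Near each interior point, such a lattice is described by a finite bipartite graph whose edges carry homeomorphisms of the line, and so is a finite union of closed distributive sublattices. Off a set of codimension $2$ the interior is locally the lattice $\R^n$. Off a set of codimension $3$ it is locally the product of $\R^{n-3}$ with Bergman's lattice $\Delta(K)$, for $K$ the face lattice of a polygon.

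We also show that the only compact connected manifolds admitting lattice structures are the cells, and that every modular lattice on a connected manifold is distributive, which was known for cells of dimension at most $3$. For finite simplicial complexes, we deduce a positive answer to Bergman's question on local distributivity, and the undecidability of the existence of a lattice structure.
\end{abstract}
\maketitle

\section{A local model for topological lattices}\label{S.model}

The main result of this note is that one explicit construction accounts, locally, for all topological lattices on manifolds. We first recall the questions that lead to it, then describe the construction, and state the result in \S\ref{S2.main}.

\subsection{Background}
A.\,D.\,Wallace conjectured in the 1950s that compact connected topological lattices are distributive (see \cite[\S7.2.3]{WT}). Anderson \cite{LA} proved this for lattices in the plane, but Edmondson \cite{DE} found a nonmodular lattice on the $3$--cell. Gierz and Stralka \cite{GS} later showed that a \emph{modular} lattice on the $3$--cell is distributive.

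Prompted by Taylor's study \cite{WT} of which simplicial complexes admit which algebraic structures, Bergman \cite{GB} put a lattice structure on the order complex $\Delta(K)$ of every finite lattice $K$ (see also \cite{CA}). In these lattices, and all the variants he considered, distributivity fails only along a thin set. He asked whether, in any lattice on a finite complex, the points having a distributive sublattice as a neighborhood are dense \cite[Question~15]{GB}. He also asked whether the theorem of Gierz and Stralka holds in all dimensions \cite[\S4.2]{GB}.

Behind both questions lies an analog of Hilbert's fifth problem: how much structure is forced on a topological lattice by being locally Euclidean?

\subsection{The construction}\label{S2.constr}
Let $\Gamma$ be a finite nonempty bipartite graph without isolated vertices, with vertex classes $I$ and $J$. Write $i\sim j$ if $i\in I$ and $j\in J$ are adjacent. Suppose each edge carries an increasing homeomorphism $\theta_{ji}$ of $\R$ fixing $0$. Define $A\colon\R^I\to\R^J$ and $B\colon\R^J\to\R^I$ by
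\[
A(t)_j=\max_{i\sim j}\,\theta_{ji}(t_i),\qquad B(s)_i=\min_{j\sim i}\,\theta_{ji}^{-1}(s_j),
\]
and let
\begin{equation}\label{d.T}
T(\Gamma,\theta)=\{(t,s)\in\R^I\times\R^J\mid s=A(t),\ t=B(s)\},
\end{equation}
ordered coordinatewise. We call $(0,0)$ its \emph{origin}.

Since $A(t)\leq s$ if and only if $t\leq B(s)$, the maps $A$ and $B$ form a Galois connection. So \eqref{d.T} is a lattice, in which $(t,s)$ and $(t',s')$ have meet $(t\wedge t',A(t\wedge t'))$ and join $(B(s\vee s'),s\vee s')$. These operations are continuous. The space \eqref{d.T} is homeomorphic to a retract of $\R^I$, via $t\mapsto(BA(t),A(t))$. Taking $t$ small and positive, and dually, we see that the origin is a limit of points strictly above it and of points strictly below it.

A pair $(t,s)$ lies in \eqref{d.T} just when $\theta_{ji}(t_i)\leq s_j$ on all edges, with equality on some set of edges that meets every vertex. If we fix that set of edges, these conditions are closed, and are preserved by coordinatewise maxima and minima. Hence we have

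\begin{lemma}\label{L.T}
$T(\Gamma,\theta)$ is a topological lattice, and is a finite union of closed distributive sublattices. It is the direct product of the corresponding lattices for the connected components of $\Gamma$.\qed
\end{lemma}

(With translations for the $\theta_{ji}$, the same formulas give the tropical polytopes of Develin and Sturmfels \cite{DS}, before one divides out by constants. The decomposition above is their decomposition by \emph{types}.)

\subsection{Order complexes as a special case}\label{S2.Delta}
Suppose all $\theta_{ji}$ are the identity. For $X\subseteq I$, let $\mathrm{cl}(X)$ be the set of $i\in I$ all of whose neighbors are neighbors of members of $X$. This is a closure operator; let $K$ be its lattice of closed sets. Then $t=BA(t)$ if and only if every set $\{i\mid t_i\geq r\}$ belongs to $K$. With $[0,1]$ in place of $\R$, this is the description of $\Delta(K)$ in \cite[\S2.2]{GB}.

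So, identifying $\R$ with $(0,1)$, we find that $T(\Gamma,\mathrm{id})$ is the open sublattice $\Do(K)\subseteq\Delta(K)$ of points giving positive weight to both of the vertices $0$ and $1$. Its origin lies on the edge between these vertices. As a space, $\Do(K)$ is the product of $\R$ with the open cone on $\Delta(K-\{0,1\})$.

If $K$ is the two-element lattice $\mathbf 2$, then $\Do(K)=\R$. The lattices of length $2$ are the lattices $M_p$ with $p$ atoms. Here $\Do(M_p)$ consists of $p$ half-planes with a common edge, and $\Do(M_2)=\R^2$. We write $P_k$ for the face lattice of a $k$--gon $(k\geq3)$. Then $\Do(P_k)$ is homeomorphic to $\R^3$, and $\Do(P_3)$ is the lattice $\R^3$.

\subsection{The main theorem}\label{S2.main}
Call two topological lattices \emph{locally isomorphic} at given points if some homeomorphism between open neighborhoods of these points, matching the points, is an order isomorphism. For the lattices we consider, Lemma~\ref{L.basic}(ii) shows that such a map restricts to a lattice isomorphism between neighborhoods that are intervals.

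\begin{theorem}\label{T.main}
Let $L$ be a topological lattice whose underlying space is a connected $n$--manifold, possibly with boundary, where $n\geq1$.

\textup{(a)} At each interior point, $L$ is locally isomorphic to some $T(\Gamma,\theta)$ at its origin. Hence each compact subset of the interior is covered by finitely many compact distributive sublattices.

\textup{(b)} Outside a closed subset of dimension $\leq n-2$, the interior of $L$ is locally isomorphic to $\R^n$. If $n\geq3$, then outside a closed subset of dimension $\leq n-3$, it is locally isomorphic to one of the lattices $\Do(P_k)\times\R^{n-3}$.

\textup{(c)} The interior of $L$ is homeomorphic to $\R^n$. If $L$ is compact, it is homeomorphic to $[0,1]^n$.

\textup{(d)} If $L$ is modular, it is distributive.
\end{theorem}

The bound $n-2$ is sharp. Indeed, for $k\geq4$, every neighborhood in $\Do(P_k)$ of a point of the edge from $0$ to $1$ contains a copy of the nonmodular lattice $P_k$. We prove (a), and a version of (b) for every codimension, for a wider class of spaces (Theorems~\ref{T.local} and~\ref{T.split}). Bergman's two questions are answered by Corollary~\ref{C.dense} and by (d).

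The closest earlier result is that of Bestvina, Bromberg and Sageev \cite{BBS}, that a topological \emph{median algebra} on a Euclidean space, or more generally an ER homology manifold, is locally a finite CAT(0) cube complex. The median polynomial of a lattice makes it a median algebra only when the lattice is distributive, so their theorem does not apply here, and we do not use it.

\subsection{Some conventions}
Manifolds are metrizable. Dimension means covering dimension, for whose basic properties see \cite{RE}. We write $\up a$ and $\dn a$ for the principal filter and ideal generated by $a$. Paths have domain $[0,1]$, and a \emph{monotone} path is an isotone one.

\begin{convention}\label{C.L}
Except in Corollary~\ref{C.dense}, $L$ denotes a topological lattice with more than one point, whose space is connected, locally path-connected, locally compact, metrizable \textup{(}hence separable\textup{)} and finite-dimensional. We fix a metric on $L$.
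\end{convention}

An interval $[a,b]$ with $a<b$ is a retract of $L$, by $y\mapsto(y\vee a)\wedge b$, so it again satisfies these conditions. So does every $T(\Gamma,\theta)$.

\subsection{Dependence among the sections}
Parts (a)--(d) of Theorem~\ref{T.main} are proved in \S\S\ref{S.local}--\ref{S.modular} respectively. All of these use \S\ref{S.paths}. In addition, \S\ref{S.split} uses \S\ref{S.local}, and \S\ref{S.modular} uses \S\ref{S2.books}.

\section{Paths and coordinates}\label{S.paths}

\subsection{Some known facts}
The next lemma goes back to Anderson \cite{LAbr}, Dyer and Shields \cite{DySh}, Koch \cite{RK} and Lawson \cite{JL69,JL70}. We include proofs in the generality we need. Each statement has a dual, which we use freely.

\begin{lemma}\label{L.basic}
Let $N=\dim L$.

\textup{(i)} Every finite join in $L$ is the join of at most $N$ of its terms; in particular, $L$ has no sublattice $\mathbf 2^{N+1}$. If $X\subseteq L$ is compact and nonempty, then the set $X^\vee$ of finite joins of members of $X$ is compact, and has a greatest element $\sup X$.

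\textup{(ii)} Every point has arbitrarily small neighborhoods that are compact intervals.

\textup{(iii)} If $a\leq b$, there is a monotone path from $a$ to $b$.
\end{lemma}

\begin{proof}
(i) Suppose $y_1\vee\dots\vee y_m$ is irredundant, with $m>N$. Let $b=\bigwedge y_i$ and $x_i=\bigvee_{j\neq i}y_j$, and choose paths $\gamma_i$ in $[b,y_i]$ from $b$ to $y_i$. The map $t\mapsto\bigvee\gamma_i(t_i)$ sends the faces $t_i=0$ and $t_i=1$ of $[0,1]^m$ into the disjoint closed sets $\dn x_i$ and $\up y_i$. As $\dim L<m$, there are partitions between these $m$ pairs of sets with empty intersection. Their preimages are partitions between opposite faces of the cube with empty intersection, which is impossible \cite[\S\S1.7--1.8]{RE}.

So $X^\vee$ is a continuous image of $X^N$. Its closed subsets $X^\vee\cap\up y$ $(y\in X^\vee)$ have the finite intersection property, which gives a greatest element.

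(ii) Let $V$ be a compact neighborhood of $x$. If $a\leq b$ are close enough to $x$, then $a$, and all points $(y\vee a)\wedge b$ with $y$ in the frontier of $V$, lie in the interior of $V$. The connected set $[a,b]$ then misses that frontier, and so lies in $V$. Now for a small compact neighborhood $X$ of $x$, the points $a=\inf X$ and $b=\sup X$ are close to $x$ by (i), and $X\subseteq[a,b]$.

(iii) Take a path $\gamma$ in $[a,b]$ from $a$ to $b$, and put $c(t)=\sup\gamma([0,t])$. For $t<t'$, (i) shows that $c(t')$ is the join of $c(t)$ with $N$ points of $\gamma([t,t'])$, while $c(t)=c(t)\vee\gamma(t)$. Since joins are uniformly continuous on the compact set $\gamma([0,1])^\vee$, the map $c$ is continuous.
\end{proof}

\subsection{Steep paths}
Write $a\ll b$ if $\up a$ is a neighborhood of $b$. If $a'\leq a\ll b\leq b'$, then $a'\ll b'$, since for $y$ near $b'$ the point $y\wedge b$ is near $b$. Call a monotone path $c$ \emph{steep} if $c(s)\ll c(t)$ whenever $s<t$.

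Families that increase in the sense of $\ll$ are the classical source of continuous meet-homomorphisms into $[0,1]$; see \cite{JL69}. What matters here is that the family and the homomorphism can be made continuous at the same time.

\begin{lemma}\label{L.steep}
Every monotone path $\gamma$ is a uniform limit of steep paths $c\leq\gamma$. If $c$ is steep, then the function
\[
f(y)=\max\bigl(\{0\}\cup\{t\mid c(t)\leq y\}\bigr)
\]
is continuous on $L$, preserves meets, and satisfies
\begin{equation}\label{d.adj}
t\leq f(y)\iff c(t)\leq y\qquad(0<t\leq1).
\end{equation}
\end{lemma}

We call $f$ the \emph{coordinate} of $c$.

\begin{proof}
First fix $s<t$, and let $z=\gamma(t)$. Take a small interval $[p,q]$ that is a neighborhood of $z$, so that $p\ll z$. Let $\eta\colon[0,t]\to[p,z]$ be continuous and isotone, with value $p$ on $[0,s]$ and value $z$ at $t$. Define $\gamma'$ to be $\gamma\wedge\eta$ on $[0,t]$, and $\gamma$ on $[t,1]$. This is a monotone path $\leq\gamma$, and
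\[
\gamma'(s)\leq p\ll\gamma'(t).
\]
Since $\gamma\wedge z=\gamma$ on $[0,t]$, we can make $\gamma'$ as close to $\gamma$ as we wish.

The displayed relation also holds for all paths that are $\leq\gamma'$ and close enough to $\gamma'$. So we apply this step successively to all pairs of rationals $s<t$, with rapidly decreasing errors, staying within a compact neighborhood of the image of $\gamma$. The limit $c$ has $c(s)\ll c(t)$ for all rational $s<t$, and hence for all $s<t$.

Condition \eqref{d.adj} is clear, and it implies that $f$ preserves meets and that the sets $\{f\geq t\}$ are closed. For $s\geq0$, the set $\{f>s\}=\bigcup_{t>s}\up c(t)$ is open, by steepness.
\end{proof}

\section{The local structure}\label{S.local}

\subsection{Deep points}
The only property of manifolds needed in this section is the following.

\begin{definition}\label{D.deep}
A point $x\in L$ is \emph{deep} if there are a compact set $X\subseteq L$, a neighborhood $W$ of $x$, and an $\varepsilon>0$, such that every continuous map $X\to L$ moving each point less than $\varepsilon$ has $W$ in its image.
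\end{definition}

The deep points form an open set. By Brouwer's fixed point theorem, a point with a neighborhood homeomorphic to $\R^n$ is deep.

More generally, let an \emph{$n$--book with $p$ pages} be a union of $p$ closed half-spaces of dimension $n$ along their common boundary, the \emph{spine}. If an open subset of $L$ is an $n$--book with $p\geq2$ pages, then each point $x$ of its spine is deep. Indeed, let $X$ be a compact neighborhood of $x$ in the book, let $P\cong\R^n$ be a union of two pages, and let $r$ retract the book to $P$ by collapsing the other pages onto the spine. If $G\colon X\to L$ moves points little enough, then $rG(X\cap P)$ contains a fixed neighborhood of $x$ in $P$. So does $G(X)$, since it is closed, and points of $P$ off the spine have only one preimage under $r$.

\subsection{Finitely many paths suffice}

\begin{proposition}\label{P.gen}
If $x$ is deep, there are an open neighborhood $W$ of $x$ and finitely many steep paths $c_i$ $(i\in I)$, with coordinates $f_i$, such that for all $y\in W$,
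\begin{equation}\label{d.join}
0<f_i(y)<1\quad(i\in I),\qquad y=\bigvee_{i\in I}c_i(f_i(y)).
\end{equation}
\end{proposition}

\begin{proof}
Take $X$, $W$ and $\varepsilon$ as in Definition~\ref{D.deep}. The point $x$ is not a greatest element of $L$. For if it were, then for $p\neq x$ near $x$, the map $y\mapsto y\wedge p$ would move the points of $X$ less than $\varepsilon$, and would miss $x$. So choose $q\not\leq x$, and let $b=\inf X$.

By Lemma~\ref{L.basic}(ii) and compactness, there is a $\delta>0$ such that for each $y\in X$, the points of $X$ within $\delta$ of $y$ all lie in one interval of diameter $<\varepsilon/2$. Choose finitely many $y_i\in X$ such that each point of $X$ is within $\delta/2$ of one of them. Let $\varphi_i\colon X\to[\frac13,\frac23]$ be continuous, equal to $\frac23$ within $\delta/2$ of $y_i$, and equal to $\frac13$ at distance $\geq\delta$ from $y_i$. Let $\gamma_i$ be a monotone path with value $b$ on $[0,\frac13]$, value $y_i$ at $\frac23$, and value $y_i\vee q$ at $1$.

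For $y\in X$, the element $\bigvee_i\gamma_i(\varphi_i(y))$ is above one of the $y_i$ that are within $\delta$ of $y$, and below the join of all of these. So it is within $\varepsilon/2$ of $y$. By Lemma~\ref{L.steep}, there are steep paths $c_i$ so close to the $\gamma_i$ that $c_i(1)\not\leq x$, and that the map
\[
y\ \longmapsto\ \bigvee_i c_i(\varphi_i(y))
\]
moves each point of $X$ less than $\varepsilon$.

The image of this map contains $W$. Thus each $y\in W$ has the form $\bigvee c_i(t_i)$ with all $t_i\geq\frac13$. By \eqref{d.adj}, $t_i\leq f_i(y)$ and $c_i(f_i(y))\leq y$, which gives the equation in \eqref{d.join}. Finally, $f_i(x)<1$, so we can shrink $W$ to make all $f_i<1$ on it.
\end{proof}

\subsection{The graph at a point}\label{S2.graph}

\begin{theorem}\label{T.local}
At each deep point, $L$ is locally isomorphic to some $T(\Gamma,\theta)$ at its origin.
\end{theorem}

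\begin{proof}
Apply Proposition~\ref{P.gen} and its dual, with a common $W$. The dual gives finitely many monotone paths $m_j$ $(j\in J)$ and continuous join-preserving maps $g_j\colon L\to[0,1]$, with $g_j(y)\leq s\iff y\leq m_j(s)$ for $s<1$, such that for $y\in W$,
\begin{equation}\label{d.meet}
0<g_j(y)<1\quad(j\in J),\qquad y=\bigwedge_{j\in J}m_j(g_j(y)).
\end{equation}
Let $\alpha_{ji}=g_j\circ c_i$ and $\beta_{ij}=f_i\circ m_j$. These are continuous isotone self-maps of $[0,1]$. Applying $g_j$ to \eqref{d.join} and $f_i$ to \eqref{d.meet}, we see that for $y\in W$, the numbers $t_i=f_i(y)$ and $s_j=g_j(y)$ satisfy
\begin{equation}\label{d.system}
s_j=\max_{i\in I}\,\alpha_{ji}(t_i),\qquad t_i=\min_{j\in J}\,\beta_{ij}(s_j).
\end{equation}

Conversely, suppose $(t,s)$ solves \eqref{d.system}, and $y=\bigvee c_i(t_i)$ lies in $W$. Then $g_j(y)=s_j$ by the first equation, and so $f_i(y)=t_i$ by \eqref{d.meet} and the second. Hence $y\mapsto(f(y),g(y))$ is a homeomorphism and order isomorphism from $W$ onto an open subset of the solution set of \eqref{d.system}.

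For $s,t\in(0,1)$, each of the conditions $\alpha_{ji}(t)\leq s$ and $t\leq\beta_{ij}(s)$ is equivalent to $c_i(t)\leq m_j(s)$. We claim that also
\begin{equation}\label{d.inverse}
\alpha_{ji}(t)=s\iff\beta_{ij}(s)=t\qquad(s,t\in(0,1)).
\end{equation}
Indeed, if $\alpha_{ji}(t)=s$, then $\beta_{ij}(s)\geq t$, while $\beta_{ij}(s')<t$ for $0<s'<s$. So $\beta_{ij}(s)=t$ by continuity. The converse is dual.

Now fix $y\in W$. Let $\Gamma(y)$ be the bipartite graph on $I$ and $J$ in which $i\sim j$ when $\alpha_{ji}(f_i(y))=g_j(y)$. By \eqref{d.system} and \eqref{d.inverse}, it has no isolated vertices. If $i\not\sim j$, then
\[
\alpha_{ji}(f_i(y))<g_j(y)\quad\text{and}\quad\beta_{ij}(g_j(y))>f_i(y),
\]
so near $(f(y),g(y))$ the corresponding terms can be dropped from \eqref{d.system}. If $i\sim j$, then by \eqref{d.inverse}, $\alpha_{ji}$ and $\beta_{ij}$ are mutually inverse homeomorphisms between neighborhoods of $f_i(y)$ and $g_j(y)$. Translate $(f(y),g(y))$ to $(0,0)$, and extend the germs of these $\alpha_{ji}$ to increasing homeomorphisms $\theta_{ji}$ of $\R$. Near the origin, \eqref{d.system} then becomes the system \eqref{d.T} defining $T(\Gamma(y),\theta)$.
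\end{proof}

With Lemma~\ref{L.T}, this proves Theorem~\ref{T.main}(a).

\subsection{What goes wrong on the boundary}
Edmondson's lattice can be written
\[
E=\{(x,y,z)\in[0,1]^3\mid xy\leq z\leq x\},
\]
with coordinatewise meets. Bergman \cite[\S4.4]{GB} found pentagons arbitrarily near each point of the surface $z=xy$ $(0<x,y<1)$, and thought it unlikely that $E$ is a finite union of closed distributive sublattices. It is not even a countable union of them. Otherwise, by Baire's theorem, one of them would contain an open piece of that surface. Since
\[
(x,y,z)=(x,\,z/x,\,z)\wedge(z/y,\,y,\,z),
\]
it would contain a neighborhood in $E$ of a point of that piece, and hence a pentagon. So Theorem~\ref{T.main}(a) does not extend to boundary points.

\section{Where the order complexes appear}\label{S.split}

\subsection{A splitting theorem}
If $\Gamma$ is connected, we can reparametrize the coordinates of $T(\Gamma,\theta)$ to make $\theta$ the identity on a spanning tree. So all that distinguishes $T(\Gamma,\theta)$ from a lattice $\Do(K)$ is the holonomy of $\theta$ around the cycles of $\Gamma$. We now show that this holonomy is usually trivial.

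\begin{theorem}\label{T.split}
Let $m\geq1$. At every deep point outside a set of dimension $\leq m-1$, the lattice $L$ is locally isomorphic to a product
\begin{equation}\label{d.split}
\Do(K_1)\times\dots\times\Do(K_l)\times T_0\qquad(l\geq m)
\end{equation}
at its origin. Here the $K_i$ are finite lattices with more than one element, and the factor $T_0$ is either absent or of the form $T(\Gamma,\theta)$.
\end{theorem}

\begin{proof}
Keep the notation of \S\ref{S2.graph}. Countably many sets $W$ cover the deep points, and each is the union of finitely many sets $W_\Gamma=\{y\in W\mid\Gamma(y)=\Gamma\}$. These are locally closed, hence $\sigma$--compact. By the countable sum theorem, it suffices to place the exceptional points of each $W_\Gamma$ in a $\sigma$--compact set of dimension $\leq m-1$.

In each component $C$ of $\Gamma$, choose a root vertex and a spanning tree. Let $r_C(y)$ be the coordinate $f_i(y)$ or $g_j(y)$ belonging to the root. For $y\in W_\Gamma$, the coordinates at the two ends of an edge determine each other. So $y\mapsto(r_C(y))_C$ is continuous and injective on $W_\Gamma$.

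Each edge $e$ of $C$ outside the tree determines a closed walk at the root. Let $h_e\colon[0,1]\to[0,1]$ be the composite of the maps $\alpha_{ji}$ and $\beta_{ij}$ along this walk. It fixes $r_C(y)$ for every $y\in W_\Gamma$. Let $F_C$ be the union, over these edges $e$, of the frontiers of the fixed-point sets of the $h_e$. This is a closed nowhere dense subset of $[0,1]$, so it has dimension $\leq0$.

If $y\in W_\Gamma$ and $r_C(y)\notin F_C$, then every $h_e$ is the identity near $r_C(y)$. After reparametrizing along the tree, all the edges of $C$ therefore carry the identity germ. So the factor of $T(\Gamma,\theta)$ belonging to $C$ is locally some $\Do(K)$.

Hence at an exceptional point $y\in W_\Gamma$, we have $r_C(y)\in F_C$ for all but at most $m-1$ components $C$. The points of $W_\Gamma$ with this property form a $\sigma$--compact set. Each compact subset of it embeds in a finite union of products having at most $m-1$ factors $[0,1]$, and sets $F_C$ as their other factors. So it has dimension $\leq m-1$.
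\end{proof}

\subsection{Books, and local distributivity}\label{S2.books}
The motivating example of \cite{GB} was $\Delta(M_3)$. The next result shows that its behavior along the spine is forced, generically, by the topology alone.

\begin{corollary}\label{C.books}
Suppose an open set $W\subseteq L$ is an $n$--book with $p\geq2$ pages, where $n\geq2$. At all points of $W$ outside a set of dimension $\leq n-2$, the lattice $L$ is locally isomorphic to $\Do(M_q)\times\R^{n-2}$ at its origin, where $q=p$ on the spine and $q=2$ elsewhere.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{T.split} with $m=n-1$. If $K_i$ has length $d_i$, then a longest chain gives a sublattice $\{r_1\geq\dots\geq r_{d_i}\}\subseteq\R^{d_i}$ of $\Do(K_i)$. So $\Do(K_i)$ has copies of $\mathbf 2^{d_i}$ arbitrarily near its origin. If $T_0$ is present, it has copies of $\mathbf 2$ arbitrarily near its origin, and copies of $\mathbf 2^2$ unless it is locally a chain. But by Lemma~\ref{L.basic}(i), an interval contained in $W$ has no sublattice $\mathbf 2^{n+1}$.

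So if $T_0$ is present, then $l=n-1$, every $d_i$ is $1$, and $T_0$ is locally a chain. A small interval around its origin is then an arc with the origin inside it, so \eqref{d.split} is locally $\R^n$. If $T_0$ is absent, then $\sum d_i\leq n$, so \eqref{d.split} is $\R^{n-1}$, or $\R^n$, or $\Do(M_q)\times\R^{n-2}$. The rank of the local homology in degree $n$ excludes $\R^{n-1}$ and determines $q$.
\end{proof}

The set of points at which $L$ is locally isomorphic to $\R^n$ is open. So the case $p=2$ gives the first sentence of Theorem~\ref{T.main}(b). (For $n=1$, $L$ is a chain by Lemma~\ref{L.basic}(i), and the statement is clear.) We also get the answer to \cite[Question~15]{GB}.

\begin{corollary}\label{C.dense}
If the underlying space of a topological lattice $L$ is a finite simplicial complex, or a finite CW-complex, then the points having a neighborhood that is a sublattice isomorphic to a cube are dense in $L$.
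\end{corollary}

\begin{proof}
The components of $L$ are open sublattices, and those with more than one point satisfy Convention~\ref{C.L}. The points with Euclidean neighborhoods are dense. In such a neighborhood of dimension $n\geq2$, the exceptional set of Corollary~\ref{C.books} has empty interior. In one of dimension $1$, small intervals are arcs, and are chains by Lemma~\ref{L.basic}(i).
\end{proof}

\subsection{Polygons}
To go one step further, we use two classical facts.

First, if the product of a space with an open subset of $\R^d$ is a nonempty manifold without boundary of dimension $d+e$, where $e\leq2$, then that space is an $e$--manifold without boundary. (By the K\"unneth formula it is a homology $e$--manifold, and in these dimensions homology manifolds are manifolds \cite[\S V.16]{Bredon}.)

Second, a compact connected topological lattice in the plane is distributive \cite{LA}, and a compact distributive topological lattice of breadth $\leq2$ embeds, algebraically and topologically, in a product of two compact chains \cite{BS}. For a connected metrizable lattice these chains can be taken to be arcs. By Lemma~\ref{L.basic} and invariance of domain, it follows that at a point with a neighborhood homeomorphic to $\R^2$, a lattice satisfying Convention~\ref{C.L} is locally isomorphic to $\R^2$.

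\begin{proof}[Proof of the second sentence of Theorem~\ref{T.main}\textup{(b)}]
The set of points where the conclusion holds is open. So by Theorem~\ref{T.split}, it suffices to treat an interior point at which $L$ has the form \eqref{d.split} with $l\geq n-2$.

Choose a maximal chain in each $K_i$, of length $d_i$ say. Its open simplex is open in $\Do(K_i)$, and has the origin in its closure. So if $T_0$ is present, the first fact shows that near its origin it is a manifold of dimension $n-\sum d_i\leq2$. It is then locally isomorphic to $\R$ or $\R^2$, and can be replaced by one or two factors $\Do(\mathbf 2)$.

We may thus assume $T_0$ absent. Then $\sum d_i=n$ for every choice of maximal chains. Hence each $K_i$ is graded, and $\sum(d_i-1)\leq2$.

If all $d_i\leq2$, then each factor is $\R$ or some $\Do(M_q)$. The local homology in degree $n$ has rank $\prod(q-1)$, so every $q$ is $2$. The product is then $\R^n=\Do(P_3)\times\R^{n-3}$.

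Otherwise the product is $\Do(K)\times\R^{n-3}$, with $K$ graded of length $3$. As a space, this is $\R^{n-2}$ times the open cone on the graph $\Delta(K-\{0,1\})$. A vertex of valence $q$ gives an open $n$--book with $q$ pages, so all valences are $2$. The local homology at the origin then shows that the graph is a single cycle. Since $K$ is a lattice, this cycle has length $2k\geq6$, and $K\cong P_k$.
\end{proof}

(In higher codimension the factors can be more exotic. Let $K$ be the face lattice of any triangulated homology sphere. Then $\Do(K)$ is a manifold, by the double suspension theorem \cite{JC}.)

\section{Which manifolds admit lattice structures?}\label{S.which}

Taylor \cite{WT77} showed that all homotopy groups $\pi_k$ $(k\geq1)$ of a topological semilattice vanish, at every base point. So a connected manifold with a lattice structure is contractible. To exclude contractible manifolds such as those of Whitehead and Mazur, we must look at the fundamental group at infinity.

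\subsection{Sweeping out $L$ by down-sets}

\begin{lemma}\label{L.sweep}
Let $C\subseteq L\times L$ be compact and disjoint from the diagonal. Then $L$ has an open cover $N_1,\dots,N_r$ such that each $N_j$ is closed under meets, each $U_j=N_1\cup\dots\cup N_j$ is a down-set, and no $N_j\times N_j$ meets $C$.
\end{lemma}

\begin{proof}
If $y\not\leq z$, apply Lemma~\ref{L.steep} to the constant path at $y$. This gives a continuous meet-preserving map $f\colon L\to[0,1]$ with $f(y)=1$ and $f(z)=0$. By compactness, there are finitely many such maps $f_i$ such that each $(y,z)\in C$ has $|f_i(y)-f_i(z)|>\frac23$ for some $i$. For each set $\sigma$ of indices, let
\[
N_\sigma=\{y\mid f_i(y)>\tfrac13\text{ for }i\in\sigma,\ \ f_i(y)<\tfrac23\text{ for }i\notin\sigma\}.
\]
This set is open and closed under meets, and $N_\sigma\times N_\sigma$ misses $C$.

List the sets $\sigma$ in order of nondecreasing size, and put $\sigma(y)=\{i\mid f_i(y)\geq\frac23\}$. Then $y\in N_{\sigma(y)}$, and $y\in N_\sigma$ implies $\sigma(y)\subseteq\sigma$. So $U_j$ consists of those $y$ for which $\sigma(y)$ is among the first $j$ sets of the list. This is a down-set.
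\end{proof}

\subsection{The interior is Euclidean}
We shall use the theorem that for $n\geq3$, a contractible $n$--manifold without boundary that is simply connected at infinity is homeomorphic to $\R^n$. This combines work of Stallings, Siebenmann, Freedman, C.\,H.\,Edwards and Perelman; see \cite{CG}.

\begin{proof}[Proof of Theorem~\ref{T.main}\textup{(c)}]
For $n\leq2$ contractibility suffices, so let $n\geq3$. Attach an external collar to $L$, and for $Y\subseteq L$ and $0\leq\lambda<1$ write
\[
Y^+=Y\cup\bigl((Y\cap\partial L)\times[0,1)\bigr),\qquad Y^\lambda=Y\cup\bigl((Y\cap\partial L)\times[0,\lambda]\bigr).
\]
Both sets deformation retract to $Y$. By the collaring theorem \cite{MB62}, $L^+$ is homeomorphic to the interior of $L$. Every compact subset of $L^+$ lies in some $X^\lambda$, with $X\subseteq L$ compact and nonempty. Fix such $X$ and $\lambda$.

Choose $\varepsilon>0$ so small that the closed $\varepsilon$--neighborhood $V$ of $X$ is compact, and that each $\varepsilon$--ball centered in $X$ meets $\partial L$, if at all, within an open cell of $\partial L$. Let $\gamma$ be a monotone path from $\inf V$ to $\sup V$, and put
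\[
S=\bigl(V\cup\gamma([0,1])\bigr)^\vee,\qquad Z=L^+-S^\lambda.
\]
The set $S$ is compact. The homotopy $y\mapsto y\vee\gamma(t)$ contracts $S$, and every nonempty up-set of $S$, within itself. We shall show that $Z$ is connected, and that its loops are null-homotopic in $L^+-X^\lambda$. This will make $L^+$ simply connected at infinity.

We first claim that
\begin{equation}\label{d.acyclic}
\begin{minipage}{0.8\textwidth}
for every nonempty open down-set $U\subseteq L$, the set $Z\cap U^+$ is nonempty and connected, and $H_1(Z\cap U^+)=0$.
\end{minipage}
\end{equation}
Indeed, $U$ is a $\wedge$--semilattice, and is path-connected by Lemma~\ref{L.basic}(iii). So $U^+$ is a contractible $n$--manifold without boundary. Duality \cite[\S6.9]{ES} gives
\[
H_k(U^+,\,Z\cap U^+)\ \cong\ \check H^{n-k}_c(S^\lambda\cap U^+)\ \cong\ \check H^{n-k}\bigl(S^\lambda,\,(S-U)^\lambda\bigr).
\]
The last group vanishes for $k<n$, because $S$ is contractible and $S-U$ is contractible or empty. Taking $k=0,1,2$ gives \eqref{d.acyclic}.

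In particular $Z$ is connected, so it lies in one component of $L^+-X^\lambda$. Let $\tilde Z\to Z$ be the restriction of the universal cover of that component. It suffices to find a section of $\tilde Z\to Z$.

Apply Lemma~\ref{L.sweep} to the set of pairs $(y,z)$ with $y\in X$ and $z$ at distance exactly $\varepsilon$ from $y$. We check that $\tilde Z$ is trivial over each $Z\cap N_j^+$. Let $N$ be a component of $N_j$; by Taylor's theorem it is simply connected. If $N$ misses $X$, then $N^+$ is a simply connected subset of $L^+-X^\lambda$. If $N$ meets $X$, then it lies in an $\varepsilon$--ball centered in $X$, and hence in $S$. In that case $Z\cap N^+=(N\cap\partial L)\times(\lambda,1)$, which is empty or lies in the product of an open cell with $(\lambda,1)$. This product is again a simply connected subset of $L^+-X^\lambda$.

Now put $Z_j=Z\cap U_j^+$, with $Z_0=\emptyset$, and suppose we have a section over $Z_{j-1}$. By \eqref{d.acyclic} and the Mayer--Vietoris sequence, the map
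\[
H_0(Z_{j-1}\cap N_j^+)\ \to\ H_0(Z_{j-1})\oplus H_0(Z\cap N_j^+)
\]
is injective. As $Z_{j-1}$ is connected or empty, it follows that each component of $Z\cap N_j^+$ meets $Z_{j-1}$ in a connected or empty set. The cover is trivial over that component, so the section extends over it. By induction we get a section over $Z_r=Z$. Hence $L^+$ is homeomorphic to $\R^n$.

Finally, let $L$ be compact. The sets $\partial L\times(\lambda,1)$ form a basis of neighborhoods of infinity in $L^+$, so $\partial L$ is simply connected. It is a homology sphere by duality, and hence a sphere by the topological Poincar\'e conjecture (Smale, Newman, Freedman, Perelman). It is bicollared in the one-point compactification $S^n$ of $L^+$. So $L$ is an $n$--cell, by the generalized Schoenflies theorem \cite{MB60}.
\end{proof}

\subsection{Why there is no test for complexes}
The question of which finite complexes admit lattice structures, which lies behind \cite{WT} and \cite{GB}, has no algorithmic answer.

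\begin{corollary}
Let $n\geq6$. No algorithm decides whether a finite $n$--dimensional simplicial complex admits a structure of topological lattice. This remains true if the complex is known to be a contractible manifold, and also if ``lattice'' is replaced by ``modular lattice'' or ``distributive lattice''.
\end{corollary}

\begin{proof}
Novikov constructed a computable sequence of PL homology $(n{-}1)$--spheres $\Sigma_i$ for which simple connectivity is undecidable (see \cite{CL}). By Kervaire \cite{MK}, each $\Sigma_i$ bounds a compact contractible PL manifold $X_i$. We can find such an $X_i$ by search, since being a PL manifold, being contractible, and having boundary PL homeomorphic to $\Sigma_i$ are all semidecidable properties.

If $\Sigma_i$ is simply connected, then $X_i$ is an $n$--cell, and admits a distributive lattice structure. If not, then by Theorem~\ref{T.main}(c), $X_i$ admits no lattice structure.
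\end{proof}

\section{Modular, hence distributive}\label{S.modular}

In this section $L$ is a modular lattice on a connected $n$--manifold. We suppose that $L$ is not distributive, so that it contains a copy of $M_3$, and derive a contradiction. Theorem~\ref{T.main}(b) does not give one directly, since all small copies of $M_3$ might lie near the boundary or the exceptional set. The remedy is to enlarge $M_3$ by as many independent directions as possible.

\subsection{Frames}
Recall that elements $p_1,\dots,p_m>o$ are \emph{independent over $o$} if $(p_1\vee\dots\vee p_{k-1})\wedge p_k=o$ for $1<k\leq m$. In a modular lattice this implies \cite[\S V.1]{GG} that
\begin{equation}\label{d.indep}
\textstyle(z_k)\mapsto\bigvee z_k\ \text{ is a lattice embedding of }\ \prod_k[o,p_k].
\end{equation}

Let an \emph{$r$--frame} be a sublattice isomorphic to $M_3\times\mathbf 2^r$. This notion is self-dual. By Lemma~\ref{L.basic}(i), $r+2\leq n$; let $r$ be the largest value that occurs. Then \eqref{d.indep} gives
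\begin{equation}\label{d.max}
\text{if an $r$--frame has bottom $o$ and top $t$, and $e\wedge t=o$, then $e=o$.}
\end{equation}

Fix an $r$--frame with bottom $o$ and top $t$. Let its atoms be $a_1,a_2,a_3$ (from $M_3$) and $e_1,\dots,e_r$. For $u\in[o,a_1]$ put
\[
u_1=u,\qquad u_2=(u\vee a_3)\wedge a_2,\qquad u_3=(u\vee a_2)\wedge a_3.
\]
The maps $u\mapsto u_k$ are isomorphisms $[o,a_1]\to[o,a_k]$, and by modularity any two of the $u_k$ have join $\hat u=(u\vee a_2)\wedge(u\vee a_3)$. Apply \eqref{d.indep} to each pair of the $a_k$. We find that $u\mapsto\hat u$ is a lattice embedding, and that for $u<v$, the three elements $\hat u\vee v_k$ generate a copy of $M_3$ with bottom $\hat u$ and top $\hat v$. Applying \eqref{d.indep} to $a_1\vee a_2,e_1,\dots,e_r$, we conclude that
\begin{equation}\label{d.sub}
\begin{minipage}{0.8\textwidth}
if $o\leq u<v\leq a_1$ and $o\leq z_j<w_j\leq e_j$ for all $j$, there is an $r$--frame with bottom $\hat u\vee\bigvee z_j$ and top $\hat v\vee\bigvee w_j$.
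\end{minipage}
\end{equation}

Let $m=r+2$, and write $p_1,\dots,p_m$ for the independent elements $a_1,a_2,e_1,\dots,e_r$.

\begin{lemma}\label{L.frame}
Each $[o,p_k]$ is a chain, and $[o,t]$ has nonempty interior in $L$.
\end{lemma}

\begin{proof}
Suppose $v,v'\in[o,a_1]$ are incomparable, and let $u=v\wedge v'$. By \eqref{d.sub} there is an $r$--frame with bottom $\hat u$ and top $\hat v\vee\bigvee e_j$, and the element $\widehat{v'}$ contradicts \eqref{d.max}. So $[o,a_1]$ and $[o,a_2]$ are chains. The same argument applies to each $[o,e_j]$. These chains are path-connected and have endpoints, so they are arcs.

Choose $o<u<v<a_1$ and $o<z_j<w_j<e_j$, and put
\begin{equation}\label{d.x}
\textstyle x=\hat u\vee\bigvee z_j,\qquad x'=\hat v\vee\bigvee w_j.
\end{equation}
Thus $x=\bigvee x_k$ and $x'=\bigvee x'_k$, where $o<x_k<x'_k<p_k$.

Let $p_k^*=\bigvee_{l\neq k}p_l$, and for $q\in[o,t]$ let $\pi_k(q)=(q\vee p_k^*)\wedge p_k$. Then $\pi_k(x)=x_k$. By modularity $q\vee p_k^*=\pi_k(q)\vee p_k^*$, so \eqref{d.indep} gives
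\[
\textstyle q\ \leq\ \bigwedge_k\bigl(\pi_k(q)\vee p_k^*\bigr)\ =\ \bigvee_k\pi_k(q).
\]

Now let $y\in L$ be close to $x$, and put $q=(y\vee x)\wedge t$. Each $\pi_k(q)$ is close to $x_k$ in the chain $[o,p_k]$, and hence is below $x'_k$. So $q\leq x'$, and by modularity,
\[
(y\vee x')\wedge t\ =\ x'\vee q\ =\ x'.
\]
By \eqref{d.sub} there is an $r$--frame with bottom $x'$ and top $t$, so \eqref{d.max} gives $y\leq x'$. Hence $\dn t$ is a neighborhood of $x$, and therefore of every point below $x$.

There is also an $r$--frame with bottom $o$ and top $x$. The dual of the above argument, applied to that frame, gives a point $x''\leq x$ of which $\up o$ is a neighborhood. Then $[o,t]$ is a neighborhood of $x''$.
\end{proof}

\subsection{The contradiction}
The next lemma is a form of the familiar subadditivity of Goldie dimension.

\begin{lemma}\label{L.goldie}
For $0\leq k\leq m$, the interval $[o,\,o\vee p_1\vee\dots\vee p_k]$ has no sublattice $\mathbf 2^{k+1}$.
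\end{lemma}

\begin{proof}
We use induction, the case $k=0$ being trivial. Put $p=o\vee p_1\vee\dots\vee p_{k-1}$, so that $[p,\,p\vee p_k]\cong[o,p_k]$ is a chain. Suppose $y_1,\dots,y_{k+1}$ are independent over $y_0$ in $[o,\,p\vee p_k]$. By \eqref{d.indep}, it suffices to find $k$ independent elements in $[o,p]$.

If $y_l\wedge p>y_0\wedge p$ for all $l\geq1$, then these elements are independent over $y_0\wedge p$, and we are done. So suppose $y_1\wedge p=y_0\wedge p$, and for $l\geq2$ put $z_l=(y_1\vee y_l)\wedge p$.

If $z_l\leq y_0$, then $(q\vee p)\wedge(y_1\vee y_l)=q$ for all $q\in[y_0,\,y_1\vee y_l]$. So $q\mapsto q\vee p$ embeds that interval in a chain, which is absurd. Hence every $z_l>y_0\wedge p$. Since the elements $y_1\vee y_l$ are independent over $y_1$, the $k$ elements $z_l$ are independent over $y_1\wedge p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T.main}\textup{(d)}]
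By Lemma~\ref{L.frame} and Theorem~\ref{T.main}(b), the interval $[o,t]$ contains a sublattice $[0,1]^n$. So $n\leq m$ by Lemma~\ref{L.goldie}, and hence $m=n$.

By \eqref{d.indep}, the product of the arcs $[o,p_k]$ embeds in $L$ as a distributive sublattice homeomorphic to $[0,1]^n$. The point $x$ of \eqref{d.x} corresponds to an interior point of this cube. By invariance of domain, the cube is a neighborhood of $x$. But for $v>u$ close to $u$, the elements $x\vee v_1$, $x\vee v_2$, $x\vee v_3$ are close to $x$, and generate a copy of $M_3$. This is the desired contradiction.
\end{proof}

\section{Notes}

Our local results say nothing about points that are not deep, such as those on the free faces of a complex. Edmondson's example shows that a given lattice need not have a finite decomposition into distributive pieces there. It may still be possible to choose a different, tame structure on the same space, so we ask

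\begin{question}
If a finite simplicial complex admits a structure of topological lattice, must it be homeomorphic to a polyhedron admitting piecewise linear lattice operations?
\end{question}

By Theorem~\ref{T.main}(c), the answer is yes for connected manifolds.

\begin{thebibliography}{99}

\bibitem{LAbr} L.\,W. Anderson, \emph{On the breadth and co-dimension of a topological lattice}, Pacific J. Math. 9 (1959), 327--333.

\bibitem{LA} L.\,W. Anderson, \emph{On the distributivity and simple connectivity of plane topological lattices}, Trans. Amer. Math. Soc. 91 (1959), 102--112.

\bibitem{CA} C. Aten, \emph{Higher-dimensional book-spaces}, arXiv:2409.12923.

\bibitem{BS} K.\,A. Baker and A.\,R. Stralka, \emph{Compact, distributive lattices of finite breadth}, Pacific J. Math. 34 (1970), 311--320.

\bibitem{GB} G.\,M. Bergman, \emph{Simplicial complexes with lattice structures}, Algebr. Geom. Topol. 17 (2017), 439--486; arXiv:1602.00034.

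\bibitem{BBS} M. Bestvina, K. Bromberg and M. Sageev, \emph{Topological median algebra structures on ER homology manifolds I: local cubulation}, arXiv:2512.09875.

\bibitem{Bredon} G.\,E. Bredon, \emph{Sheaf Theory}, 2nd ed., Springer, 1997.

\bibitem{MB60} M. Brown, \emph{A proof of the generalized Schoenflies theorem}, Bull. Amer. Math. Soc. 66 (1960), 74--76.

\bibitem{MB62} M. Brown, \emph{Locally flat imbeddings of topological manifolds}, Ann. of Math. 75 (1962), 331--341.

\bibitem{JC} J.\,W. Cannon, \emph{Shrinking cell-like decompositions of manifolds. Codimension three}, Ann. of Math. 110 (1979), 83--112.

\bibitem{CL} A.\,V. Chernavsky and V.\,P. Leksine, \emph{Unrecognizability of manifolds}, Ann. Pure Appl. Logic 141 (2006), 325--335.

\bibitem{DS} M. Develin and B. Sturmfels, \emph{Tropical convexity}, Doc. Math. 9 (2004), 1--27.

\bibitem{DySh} E. Dyer and A. Shields, \emph{Connectivity of topological lattices}, Pacific J. Math. 9 (1959), 443--448.

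\bibitem{DE} D.\,E. Edmondson, \emph{A nonmodular compact connected topological lattice}, Proc. Amer. Math. Soc. 7 (1956), 1157--1158.

\bibitem{RE} R. Engelking, \emph{Dimension Theory}, North-Holland, 1978.

\bibitem{GS} G. Gierz and A. Stralka, \emph{Modular lattices on the $3$-cell are distributive}, Algebra Universalis 26 (1989), 1--6.

\bibitem{GG} G. Gr\"atzer, \emph{Lattice Theory: Foundation}, Birkh\"auser, 2011.

\bibitem{CG} C.\,R. Guilbault, \emph{Ends, shapes, and boundaries in manifold topology and geometric group theory}, in: Topology and Geometric Group Theory, Springer, 2016, 45--125.

\bibitem{MK} M.\,A. Kervaire, \emph{Smooth homology spheres and their fundamental groups}, Trans. Amer. Math. Soc. 144 (1969), 67--72.

\bibitem{RK} R.\,J. Koch, \emph{Arcs in partially ordered spaces}, Pacific J. Math. 9 (1959), 723--728.

\bibitem{JL69} J.\,D. Lawson, \emph{Topological semilattices with small semilattices}, J. London Math. Soc. (2) 1 (1969), 719--724.

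\bibitem{JL70} J.\,D. Lawson, \emph{The relation of breadth and co-dimension in topological semilattices}, Duke Math. J. 37 (1970), 207--212.

\bibitem{ES} E.\,H. Spanier, \emph{Algebraic Topology}, McGraw-Hill, 1966.

\bibitem{WT77} W. Taylor, \emph{Varieties obeying homotopy laws}, Canad. J. Math. 29 (1977), 498--527.

\bibitem{WT} W. Taylor, \emph{Classification of finite-dimensional compact topological algebras, preliminary report}, arXiv:1402.3734.

\end{thebibliography}

\end{document}
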